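# Witnessing entanglement with multiple quantum spectra at arbitrarily low purity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many-body echoes give quantum simulators direct access to the multiple quantum coherence spectrum of the states they prepare. Existing entanglement tests based on this spectrum lose sensitivity as the purity falls, and the purity typically falls exponentially with the number of spins $N$. Here we derive a test whose threshold does not depend on the purity. For every separable state, the echo after a collective rotation by $|\phi|\le\pi/2$ is at least $\cos^N\phi$ times the echo without rotation. The normalized spectrum therefore has variance at most $N$, and the coefficient of $N$ is optimal. We also bound the entanglement depth, both from the spectrum, at a logarithmic cost in purity that we show is unavoidable, and from a single harmonic of the magnetization echo, with no assumption on the time reversal. An exact solution of the dephased collective Ising model shows that the test works for arbitrarily large $N$ at fixed noise per spin.

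---

Coherence among many spins is easier to observe than entanglement among them. Nuclear magnetic resonance has counted correlated spins through the width of the multiple quantum coherence (MQC) spectrum since the 1980s [1]. Yet sufficiently noisy states are separable, whatever coherences they display [2]. Deciding what a broad spectrum proves about a mixed state requires quantitative bounds.

The question arose again when Gärttner *et al.* [3] measured MQC spectra as out-of-time-order correlations in a trapped ion magnet. In their protocol an interaction prepares a state $\rho$ of $N$ spins. The spins are rotated by $R(\phi)=e^{-i\phi S}$, where $S=\frac12\sum_i\sigma_i^x$, and the interaction is then reversed. The return probability is

$$
\mathcal F_\phi=\mathrm{tr}\big[\rho\,R(\phi)\rho R^\dagger(\phi)\big]=\sum_{m=-N}^{N}I_m e^{-im\phi}. \tag{1}
$$

Here $I_m=\mathrm{tr}[\rho_m^\dagger\rho_m]$, and $\rho_m$ is the part of $\rho$ that connects eigenvalues of $S$ differing by $m$. Equation (1) describes the measurement whenever the backward channel is the adjoint of the forward one, which allows for dephasing and balanced Raman scattering [3,4]. The purity and the normalized variance of the spectrum are

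$$
\mathcal P=\mathcal F_0=\sum_m I_m,\qquad \Delta^2=\frac1{\mathcal P}\sum_m m^2I_m . \tag{2}
$$

The same sequence yields the magnetization per spin, $F_\phi=\sum_mA_me^{-im\phi}$, whose harmonics were observed up to $m=8$. High orders alone do not imply entanglement: the product state $|{\uparrow\cdots\uparrow}\rangle$ has $I_m>0$ for all $|m|\le N$. Reference [3] left open the construction of strict witnesses from $I_m$ and $A_m$.

Gärttner, Hauke and Rey [4] found the separable maximum of each $I_m$ and showed that the quantum Fisher information obeys $F_Q\ge2\mathcal P\Delta^2$. Li *et al.* [5] recently gained a factor $(2\mathcal P)^{-1/2}$ in the latter bound. Since separable states have $F_Q\le N$ [6], these results give

$$
\Delta^2\le\frac{N}{2\mathcal P}\qquad\text{and}\qquad\Delta^2\le\frac{N}{\sqrt{2\mathcal P}} . \tag{3}
$$

Every state has $\Delta^2\le N^2$, so neither bound can be violated once $\mathcal P\le1/(2N^2)$. Under local noise this happens after a number of errors that is only logarithmic in $N$.

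The normalized variance itself was proposed as a measure of macroscopicity by Park *et al.* [7], who noted that it is not convex. It therefore cannot be bounded by examining pure states. Purity-independent bounds on related quantities are known for mixtures of optical coherent states [8] and of coherent states of one collective spin [9]. The latter lie in the symmetric subspace, which single-spin noise does not preserve. Another recent MQC witness requires an exact parity constraint [10].

Here we remove the purity from the threshold for all separable states. Our main result is that every mixture of product states satisfies

$$
\frac{\mathcal F_\phi}{\mathcal F_0}\ \ge\ \cos^N\phi\qquad(|\phi|\le\pi/2). \tag{4}
$$

Two points of the echo curve thus suffice to certify entanglement. The spectrum of such a state also obeys

$$
\Delta^2\le N,\qquad \frac1{\mathcal P}\sum_{m'\ge m}I_{m'}\le e^{-m^2/(2N)}\quad(m\ge0). \tag{5}
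$$

These bounds hold for any rotation axis and assume no symmetry (see Methods).

The threshold $\Delta^2\le N$ meets both thresholds in Eq. (3) at $\mathcal P=1/2$ and is lower than both for every $\mathcal P<1/2$. It is optimal in the following sense: for any $\gamma<1$ there are separable states that violate both $\Delta^2\le\gamma N$ and $\mathcal F_\phi/\mathcal F_0\ge\cos^{\gamma N}\phi$ (Supplementary Information, Sec. 1). In particular, comparing a normalized spectrum with the pure-state threshold $N/2$ can give false positives.

No better estimate of the Fisher information could produce this result. Consider a cat state along $x$ with weight $p$, mixed with white noise. It has $\mathcal P=p^2+(1-p^2)2^{-N}$ and $\mathcal P\Delta^2=p^2N^2/2$. At $p=1/N$, convexity gives $F_Q\le N$ for every axis, whereas $\Delta^2>N$ for all $N\ge4$.

Larger violations show that larger groups of spins are involved. If $\rho$ is separable across a fixed partition into clusters of sizes $k_1,k_2,\ldots$, then

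$$
\frac{\mathcal F_\phi}{\mathcal F_0}\ge\prod_l\cos(k_l\phi),\qquad
\frac1{\mathcal P}\sum_mI_me^{\lambda m}\le\prod_l\cosh(k_l\lambda), \tag{6}
$$

for $|\phi|\max_lk_l\le\pi/2$ and all real $\lambda$. Hence $\Delta^2\le\sum_lk_l^2$. Observing $\Delta^2>Nk$ excludes any preparation in which fixed clusters of at most $k$ spins exchange only classical information.

Entanglement depth is a stronger notion, because a $k$-producible state may mix different partitions into clusters of at most $k$ spins. For such states the Fisher information gives Eq. (3) with $N$ replaced by $Nk$ [4–6]. We replace its power-law dependence on the purity by a logarithm:

$$
\Delta^2\le Nk\Big(L+\sqrt L+\tfrac12\Big),\qquad L=\ln\frac1{\mathcal P}. \tag{7}
$$

This is lower than both earlier thresholds for $\mathcal P<0.009$. The logarithm cannot be replaced by any function of $\mathcal P$ that grows more slowly. A uniform mixture of all ways to arrange the spins in Bell pairs is 2-producible, yet it has $\Delta^2=N(N+4)/6$ with $L\le N\ln2$ (Supplementary Information, Sec. 2). A normalized spectrum of width proportional to $N$ is therefore compatible with a depth of only two.

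The magnetization echo gives a further bound on the depth. If $\rho$ is $k$-producible, then for *any* $\phi$-independent channel applied after the rotation,

$$
|A_m|\le e^{-(N/k)\,D(|m|/N)}\le e^{-m^2/(2Nk)}, \tag{8}
$$

where $D(x)=\frac12[(1+x)\ln(1+x)+(1-x)\ln(1-x)]$. A single harmonic thus certifies a depth of at least $m^2/[2N\ln(1/|A_m|)]$. The first exponent in Eq. (8) is optimal (Supplementary Information, Sec. 3). At $m=N$ it reduces to a known bound on the cat-state coherence [11].

The fidelity test can also be freed from assumptions about the reversal, if single spins can be addressed. Let $f[V]$ be the return probability when a unitary $V$ is inserted between the two halves of the sequence. Let $T$ be a random set that contains each spin independently with probability $\sin^2(\phi/2)$. Suppose that the initial state and the final projector are products, and that both halves use only single-spin operations and classical communication. Then

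$$
\tfrac12\big(f[R(\phi)]+f[R(-\phi)]\big)\ \ge\ \mathbb E_T\Big[(-1)^{|T|}f\Big[\prod_{i\in T}\sigma_i^x\Big]\Big]. \tag{9}
$$

This allows arbitrary classical noise, even noise correlated between the two halves. Only the inserted pulses must be trusted, and a violation proves that the sequence contains an entangling operation. When the backward channel is the adjoint of the forward one, every violation of Eq. (4) is also a violation of Eq. (9).

We now apply these results to the model of Ref. [3]. The spins start along $x$ and evolve for a time $\tau$ under $H=(J/N)\sum_{i<j}\sigma_i^z\sigma_j^z$, with $\hbar=1$. We include the dominant noise of that experiment, single-spin dephasing with coherence decay rate $\Gamma$. Define

$$
\eta=e^{-\Gamma\tau},\quad q=\frac{\eta^2}{1+\eta^2},\quad\theta=\frac{2J\tau}N,\quad
\kappa_1=1-2q\sin^2\theta,\quad\kappa_2=1-2(1-q)\sin^2\theta .
$$

The purity is $\mathcal P=[(1+\eta^2)/2]^N$. For rotations about $x$ (upper signs) or $y$ (lower signs), the variance is exactly (Supplementary Information, Sec. 4)

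$$
\begin{aligned}
\frac{\Delta^2}N={}&\tfrac12\big[1-(1-q)\kappa_1^{N-1}\mp q\kappa_2^{N-1}\big]\\
&+(N-1)q(1-q)\big[1\pm\cos^{N-2}2\theta-\cos^2\theta\,(\kappa_1^{N-2}\pm\kappa_2^{N-2})\big].
\end{aligned}\tag{10}
$$

The longest fidelity measurement of Ref. [3] had $N=48$, $\Gamma\tau=0.062$ and $\theta\approx0.102$, for which the model gives $\mathcal P\approx0.056$. For the $x$ axis used there, Eq. (10) gives $\Delta^2\approx2.0N$. This is twice our threshold, but below the thresholds $8.9N$ and $3.0N$ of Eq. (3). For the $y$ axis it gives $\Delta^2\approx7.3N$, which excludes every fixed partition into clusters of at most seven spins. These are values for the dephasing model and not a reanalysis of the data.

The advantage grows with the system size. At fixed $J\tau$ and $\Gamma\tau$, the $y$ axis gives

$$
\lim_{N\to\infty}\frac{\Delta^2}N=q+16q^2(1-q)J^2\tau^2 . \tag{11}
$$

For any amount of dephasing, this exceeds one above a value of $J\tau$ that does not depend on $N$. For weak dephasing that value is close to $1/2$. Above it, Eq. (4) is violated by a margin that stays finite as $N\to\infty$. In the same limit both tests in Eq. (3) fail for every axis, and the single-intensity test of Ref. [4] can succeed only at orders that carry a vanishing fraction of the signal (Supplementary Information, Sec. 4).

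In summary, the shape of a many-body echo can certify entanglement however small its height. The separable threshold is purity independent and has an optimal coefficient, while the threshold for entanglement depth necessarily grows with $\ln(1/\mathcal P)$. The bounds hold for any state, although our closed-form application omits Raman scattering and spin-phonon coupling. They do not remove the cost of measuring a small return probability, since a fixed relative accuracy still requires of order $1/\mathcal P$ trials. Whether comparably strong tests exist for the return probabilities of subsystems is an open question.

## METHODS

**Setting.** Write $S=\sum_lh_l$, where $h_l$ acts on cluster $l$ and has eigenvalues in $[-k_l/2,k_l/2]$. Nothing else about $S$ is used, so the rotation axis may differ from spin to spin. Since $\rho_{-m}=\rho_m^\dagger$, we have $I_{-m}=I_m$. We extend Eq. (1) to complex angles by

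$$
\mathcal F(z)=\mathrm{tr}\big[\rho\,e^{-izS}\rho\,e^{izS}\big]=\sum_mI_me^{-imz},
$$

which is an even function of $z$.

**Proof of the echo bounds.** As in Ref. [9], we expand both copies of $\rho$ in the same ensemble and compare terms pair by pair. The new step is to compare $\mathcal F$ with the auxiliary function

$$
G(z)=\mathrm{tr}\Big[\rho\,\Big(\bigotimes_l\Phi_{l,z}\Big)(\rho)\Big],\qquad
\Phi_{l,z}(Y)=\tfrac12\big(e^{-izh_l}Ye^{-izh_l}+e^{izh_l}Ye^{izh_l}\big). \tag{12}
$$

The exponents on the two sides of $Y$ have the same sign, unlike those of a rotation. We evaluate $G$ in two ways.

First take a product basis $|x\rangle$ with $h_l|x\rangle=x_l|x\rangle$. The map $\Phi_{l,z}$ multiplies $|x\rangle\langle y|$ by $\cos[z(x_l+y_l)]$, so

$$
G(z)=\sum_{x,y}|\rho_{xy}|^2\prod_l\cos[z(x_l+y_l)].
$$

Because $|x_l+y_l|\le k_l$ and $\sum_{x,y}|\rho_{xy}|^2=\mathcal P$, every state satisfies

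$$
G(\phi)\ge\mathcal P\prod_l\cos(k_l\phi),\qquad G(i\lambda)\le\mathcal P\prod_l\cosh(k_l\lambda), \tag{13}
$$

for $|\phi|\max_lk_l\le\pi/2$ and real $\lambda$.

Next use separability, $\rho=\sum_ap_a|a\rangle\langle a|$ with $|a\rangle=\bigotimes_l|a_l\rangle$. For each pair $(a,b)$ put $g_l(z)=\langle a_l|e^{-izh_l}|b_l\rangle$. Then

$$
\begin{aligned}
\mathcal F(z)&=\sum_{a,b}p_ap_b\prod_lg_l(z)\,\overline{g_l(\bar z)},\\
G(z)&=\sum_{a,b}p_ap_b\prod_lc_l(z),\qquad
c_l(z)=\tfrac12\big[g_l(z)\,\overline{g_l(-\bar z)}+g_l(-z)\,\overline{g_l(\bar z)}\big].
\end{aligned}\tag{14}
$$

For real $z=\phi$ we have $c_l=\mathrm{Re}[g_l(\phi)\overline{g_l(-\phi)}]$. The inequality of arithmetic and geometric means gives

$$
\tfrac12\Big[\prod_l|g_l(\phi)|^2+\prod_l|g_l(-\phi)|^2\Big]\ \ge\ \prod_l|g_l(\phi)||g_l(-\phi)|\ \ge\ \prod_l|c_l(\phi)|\ \ge\ \prod_lc_l(\phi). \tag{15}
$$

Summing with the weights $p_ap_b$ and using $\mathcal F(\phi)=\mathcal F(-\phi)$ yields $\mathcal F(\phi)\ge G(\phi)$.

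For $z=i\lambda$ we have $\bar z=-z$, and each factor obeys

$$
\big|g_l(z)\,\overline{g_l(-z)}\big|\le\tfrac12\big[|g_l(z)|^2+|g_l(-z)|^2\big]=c_l(z).
$$

Multiplying over $l$ and summing over pairs yields $\mathcal F(i\lambda)\le G(i\lambda)$.

Together with Eq. (13), these two comparisons prove Eq. (6). Equation (4) is the case $k_l=1$. Expanding the first bound of Eq. (6) to second order in $\phi$ gives $\Delta^2\le\sum_lk_l^2$. The tail bound in Eq. (5) follows from the second bound by Markov's inequality, using $\cosh\lambda\le e^{\lambda^2/2}$ and $\lambda=m/N$.

**Imperfect reversal.** Under the assumptions of Eq. (9), each history of Kraus operators and noise values prepares a product vector $|b\rangle$ before the inserted pulse and projects onto a product vector $|a\rangle$ after it. Hence

$$
f[V]=\sum_{a,b}w_{ab}\,|\langle a|V|b\rangle|^2,
$$

with weights $w_{ab}\ge0$ that do not depend on $V$. They need not factorize, since Eq. (15) holds for each pair separately. For $h_l=\sigma_l^x/2$,

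$$
c_l(\phi)=\cos^2\tfrac\phi2\,|\langle a_l|b_l\rangle|^2-\sin^2\tfrac\phi2\,|\langle a_l|\sigma_l^x|b_l\rangle|^2 .
$$

Expanding $\prod_lc_l$ and summing Eq. (15) with the weights $w_{ab}$ gives Eq. (9). If $f[V]=\mathrm{tr}[\rho V\rho V^\dagger]$, the right side of Eq. (9) equals $G(\phi)$. By Eq. (13) this is at least $\mathcal P\cos^N\phi$ for any state, so a violation of Eq. (4) violates Eq. (9).

**Bounds on the entanglement depth.** Let $\rho^{(\lambda)}=e^{\lambda S}\rho e^{-\lambda S}=\sum_me^{\lambda m}\rho_m$. For a pure state that factorizes over clusters of sizes $k_l\le k$, this operator has rank one, and its trace norm is

$$
\|\rho^{(\lambda)}\|_1=\prod_l\sqrt{\langle e^{2\lambda h_l}\rangle\langle e^{-2\lambda h_l}\rangle}\le\prod_l\langle\cosh2\lambda h_l\rangle\le\prod_l\cosh(k_l\lambda).
$$

The function $\ln\cosh$ is convex and vanishes at zero, so $\cosh(k_l\lambda)\le\cosh^{k_l/k}(k\lambda)$. By the triangle inequality, every $k$-producible state satisfies

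$$
\|\rho^{(\lambda)}\|_1\le\cosh^{N/k}(k\lambda)\le e^{Nk\lambda^2/2}. \tag{16}
$$

Any magnetization signal has the form $F_\phi=\mathrm{tr}[OR(\phi)\rho R^\dagger(\phi)]$ with $\|O\|\le1$, because the adjoint of a channel does not increase the operator norm. Thus $|A_m|=|\mathrm{tr}[O\rho_m]|\le\|\rho_m\|_1$, where the last quantity is the asymmetry measure of Ref. [12]. Moreover,

$$
e^{\lambda m}\rho_m=\int_0^{2\pi}\frac{d\phi}{2\pi}\,e^{im\phi}R(\phi)\rho^{(\lambda)}R^\dagger(\phi),
$$

so $\|\rho_m\|_1\le e^{-\lambda m}\cosh^{N/k}(k\lambda)$. Since $D(x)=\sup_y(xy-\ln\cosh y)\ge x^2/2$, optimizing over $\lambda$ proves Eq. (8).

The Hilbert–Schmidt norm is at most the trace norm, so Eq. (16) also gives

$$
\sum_mI_me^{\lambda m}=\|\rho^{(\lambda/2)}\|_2^2\le e^{Nk\lambda^2/4}.
$$

Average over a centered Gaussian $\lambda$ of variance $2s/(Nk)$, with $0<s<1$, and apply Jensen's inequality to the distribution $I_m/\mathcal P$:

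$$
\mathcal P\,e^{s\Delta^2/(Nk)}\le\sum_mI_me^{sm^2/(Nk)}\le(1-s)^{-1/2}.
$$

With $-\ln(1-s)\le s+s^2/[2(1-s)]$ and $r=s/(1-s)$, this becomes

$$
\frac{\Delta^2}{Nk}\le L+\frac12+\frac Lr+\frac r4 .
$$

Taking the infimum over $r>0$ proves Eq. (7).

## Supplementary Information

Sections 1 to 3 construct the states that establish the optimality statements. Section 4 solves the dephased Ising model.

### 1. Optimality of the separable bound

Let $N=2n$, fix $0<\alpha<\pi/2$, and define $|a_\pm\rangle=e^{\mp i\alpha\sigma^x/2}|{\uparrow}\rangle$. Let $\rho$ be the uniform mixture of the product states $\bigotimes_i|a_{s_i}\rangle$ over all sign strings with $\sum_is_i=0$. The single-spin amplitudes are

$$
\langle a_s|e^{-i\phi\sigma^x/2}|a_{s'}\rangle=\cos\frac{\phi+(s'-s)\alpha}2 .
$$

Two such strings differ by $j$ changes from $+$ to $-$ and $j$ changes from $-$ to $+$. Each string has $\binom nj^2$ partners with a given $j$. Put $c=\cos^2\alpha$ and $u=\sin^2(\phi/2)$. Since $\cos(\alpha+\phi/2)\cos(\alpha-\phi/2)=c-u$,

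$$
\mathcal F_\phi=\binom Nn^{-1}\sum_{j=0}^n\binom nj^2(c-u)^{2j}(1-u)^{2(n-j)}. \tag{S1}
$$

For $N=2$ and $c=1/2$ this gives $\Delta^2=(1+c)/(1+c^2)=6/5$, which already exceeds $N/2$.

For $u<c$ set $p=(c-u)/(1+c-2u)$. Parseval's identity for the binomial distribution turns Eq. (S1) into

$$
\mathcal F_\phi=\binom Nn^{-1}(1+c-2u)^N\int_{-\pi}^{\pi}\frac{dx}{2\pi}\Big[1-4p(1-p)\sin^2\frac x2\Big]^n .
$$

Let $\phi=\xi/\sqrt N$ with $\xi$ fixed, so that $p\to p_0=c/(1+c)$. After rescaling $x$ by $\sqrt n$, dominated convergence shows that $\sqrt n$ times the integral tends to $[4\pi p_0(1-p_0)]^{-1/2}$. This limit does not depend on $\xi$, and therefore

$$
\lim_{N\to\infty}\frac{\mathcal F_{\xi/\sqrt N}}{\mathcal F_0}=\exp\Big[-\frac{\xi^2}{2(1+c)}\Big]. \tag{S2}
$$

Given $\gamma<1$, choose $c$ with $1/(1+c)>\gamma$. For $\xi\ne0$ the limit (S2) is then smaller than $\lim\cos^{\gamma N}(\xi/\sqrt N)=e^{-\gamma\xi^2/2}$.

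Every state obeys $\mathcal F_\phi/\mathcal F_0\ge1-\Delta^2\phi^2/2$. Combining this with Eq. (S2) and letting $\xi\to0$ gives $\liminf\Delta^2/N\ge1/(1+c)>\gamma$.

Replacing each spin by a cluster in the span of $|+\rangle^{\otimes k}$ and $|-\rangle^{\otimes k}$, where $|\pm\rangle$ are the eigenstates of $\sigma^x$, multiplies all coherence orders by $k$. Hence the coefficient in the fixed-partition bound $\Delta^2\le Nk$ is optimal as well.

### 2. Mixtures of Bell pairs

Let $N=2n$. For a pairing $M$ of the spins, let $|M\rangle$ place $(|{++}\rangle+|{--}\rangle)/\sqrt2$ on each pair. Let $\rho$ be the uniform mixture over all $(2n-1)!!$ pairings.

As for valence-bond states [13], the overlap $\langle M|R(\phi)|M'\rangle$ factorizes over the loops formed by $M$ and $M'$. All spins in a loop must have the same value of $\sigma^x$. A loop containing $l$ pairs of $M$ therefore contributes $2^{1-l}\cos l\phi$, and

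$$
|\langle M|R(\phi)|M'\rangle|^2=4^{-n}\prod_{\rm loops}4\cos^2l\phi .
$$

Fix $M$, and let $Z_n$ be the sum of the last product over $M'$. There are $2^{l-1}(l-1)!$ ways to join $l$ given pairs into one loop. The exponential formula then gives

$$
\sum_{n\ge0}\frac{Z_nz^n}{2^nn!}=\exp\sum_{l\ge1}\frac{(1+\cos2l\phi)z^l}{l}=\frac1{(1-z)\sqrt{1-2z\cos2\phi+z^2}} .
$$

The inverse square root generates the Legendre polynomials $P_j$. Since $\mathcal F_\phi=4^{-n}Z_n/(2n-1)!!$,

$$
\mathcal F_\phi=\binom{2n}n^{-1}\sum_{j=0}^nP_j(\cos2\phi). \tag{S3}
$$

Using $P_j(\cos2\phi)=1-j(j+1)\phi^2+O(\phi^4)$, we obtain

$$
\mathcal P=(n+1)\binom{2n}n^{-1}\ge2^{-N},\qquad
\Delta^2=\frac2{n+1}\sum_{j=0}^nj(j+1)=\frac{N(N+4)}6 .
$$

Thus $\Delta^2\ge NL/(6\ln2)$ along a family of 2-producible states with $L\to\infty$.

### 3. Optimality of the magnetization bound

Take $n=N/k$ independent $k$-spin cat states along $x$. Their joint state is $\sum_j\sqrt{B_j}\,|j\rangle$, where $B_j=2^{-n}\binom nj$ and $|j\rangle$ is a normalized eigenvector of $S$ with eigenvalue $k(j-n/2)$.

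Let $m=rk$ with $1\le r\le n$ and $n-r$ even. Put $j=(n-r)/2$ and $O=|j\rangle\langle j+r|+\text{h.c.}$ This $O$ is realized as a magnetization signal by measuring $(1\pm O)/2$ and then preparing $|\pm\rangle^{\otimes N}$. The standard entropy bound on binomial coefficients gives

$$
A_m=\sqrt{B_jB_{j+r}}=B_j\ge\frac{e^{-nD(r/n)}}{n+1}. \tag{S4}
$$

Equation (8) is therefore attained up to a factor $N/k+1$.

### 4. Collective Ising dynamics with dephasing

#### A. Variance of the spectrum

Dephasing commutes with the Ising evolution. In the $\sigma^z$ basis, labeled by $z\in\{\pm1\}^N$,

$$
\rho_{zz'}=2^{-N}\eta^{d(z,z')}e^{-i[E(z)-E(z')]},\qquad E(z)=\frac\theta2\sum_{i<j}z_iz_j,
$$

where $d$ is the Hamming distance. This state is unitarily equivalent to $[(1+\eta\sigma^x)/2]^{\otimes N}$, which gives the stated purity. The state $\rho^2/\mathcal P$ has the same form with $\eta$ replaced by $t=2\eta/(1+\eta^2)$, and $t^2=4q(1-q)$. We denote its expectation values by $\langle\cdot\rangle_t$. With $\sigma_i$ the Pauli operator along the rotation axis,

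$$
\Delta^2=\frac2{\mathcal P}\mathrm{tr}[\rho^2S^2-\rho S\rho S]=\frac12\sum_{i,j}\big(\langle\sigma_i\sigma_j\rangle_t-C_{ij}\big),\qquad
C_{ij}=\frac{\mathrm{tr}[\rho\sigma_i\rho\sigma_j]}{\mathcal P}. \tag{S5}
$$

Flipping a set of $r$ spins lowers $E$ by $\theta W$ times the sum of those spins, where $W$ is the sum of the other $N-r$ signs. Averaging over the $r$ spins gives the familiar correlators [14]

$$
\Big\langle\prod_{i=1}^r\sigma_i^x\Big\rangle_t=t^r\,\mathbb E\cos^r(\theta W),\qquad
\Big\langle\prod_{i=1}^r\sigma_i^y\Big\rangle_t=t^r\,\mathbb E\sin^r(\theta W), \tag{S6}
$$

where $\mathbb E$ averages over independent uniform signs. In particular, $\langle\sigma_i\sigma_j\rangle_t=\frac12t^2(1\pm\cos^{N-2}2\theta)$ for $i\ne j$.

Let $z^{(j)}$ denote $z$ with spin $j$ flipped. Then

$$
\mathcal P\,C_{ij}=\sum_{z,z'}\epsilon\,\rho_{zz'}\,\rho_{z'^{(i)}z^{(j)}},
$$

with $\epsilon=1$ for the $x$ axis and $\epsilon=z_i'z_j$ for the $y$ axis. The phase of the product of matrix elements is

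$$
\exp\Big[-i\theta\Big(z_j\sum_{l\ne j}z_l-z_i'\sum_{l\ne i}z_l'\Big)\Big].
$$

We divide by $\mathcal P$ site by site. A spin $l\ne i,j$ has $z_l=z_l'$ with weight $1-q$ and $z_l\ne z_l'$ with weight $q$. Summing over it gives $\kappa_1$ if $z_j=z_i'$, and $\kappa_2$ otherwise.

For $i=j$, these two cases have weights $1-q$ and $q$. For $i\ne j$, the sites $i$ and $j$ each carry a total weight $t$, spread uniformly over their four configurations. Averaging the remaining phase $e^{-i\theta(z_jz_i-z_i'z_j')}$ over $z_i$ and $z_j'$ gives $\cos^2\theta$. Hence

$$
C_{ii}=(1-q)\kappa_1^{N-1}\pm q\kappa_2^{N-1},\qquad
C_{ij}=\tfrac12t^2\cos^2\theta\,\big(\kappa_1^{N-2}\pm\kappa_2^{N-2}\big)\quad(i\ne j).
$$

Substitution in Eq. (S5) proves Eq. (10).

For the $y$ axis at fixed $J\tau$ and $\Gamma\tau$, the first line of Eq. (10) tends to $q$. The bracket in the second line equals $16qJ^2\tau^2/N+O(N^{-2})$. This proves Eq. (11).

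#### B. Size of the violation

Consider the $y$ axis, and put $K=1+4J^2\tau^2$ and $v=\Delta^2/N$. In an eigenbasis of $S$, the distribution $|\rho_{xy}|^2/\mathcal P$ makes the coherence order a difference of two variables. Each of them is distributed as $S$ in the state $\rho^2/\mathcal P$. The fourth moment $\mu_4$ of the normalized spectrum is therefore at most $\langle(2S)^4\rangle_t$.

By Eq. (S6), the two-spin and four-spin correlators lie in $[0,\theta^2N]$ and $[0,3\theta^4N^2]$, respectively. Expanding $(\sum_i\sigma_i^y)^4$ gives

$$
\mu_4\le3N^2+6N^3\cdot\theta^2N+N^4\cdot3\theta^4N^2=3N^2K^2 .
$$

Now use $\cos x\le1-x^2/2+x^4/24$ in Eq. (1), together with $\cos^N\phi\ge1-N\phi^2/2$:

$$
\cos^N\phi-\frac{\mathcal F_\phi}{\mathcal F_0}\ge\frac{v-1}2N\phi^2-\frac{K^2}8N^2\phi^4 .
$$

If $v>1$, choose $N\phi^2=2(v-1)/K^2$. Since $v^2\le\mu_4/N^2\le3K^2$, this choice has $N\phi^2\le3/2$, so the angle is below $\pi/2$. It gives

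$$
\cos^N\phi-\frac{\mathcal F_\phi}{\mathcal F_0}\ge\frac{(v-1)^2}{2K^2}. \tag{S7}
$$

The right side has a positive limit whenever the limit in Eq. (11) exceeds one.

#### C. Comparison with single intensities

The separable maximum of $I_m$ is $\max_{n\le N}4^{-n}\binom{2n}{n+m}$ [4]. By the entropy bound used in Eq. (S4) and $D(x)\le x^2$, this is at least $e^{-2m^2/N}/(2N+1)$. Because $I_m\le\mathcal P$, a violation requires

$$
m^2>\frac N2\big[L-\ln(2N+1)\big].
$$

At fixed $\Gamma\tau>0$, $L$ is proportional to $N$, so $|m|$ must be of order $N$. In the regime of Eq. (11) we have $\mu_4=O(N^2)$. By Markov's inequality, such orders together carry a fraction $O(N^{-2})$ of the total intensity.
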